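\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\title{Gauge independent tadpole and vacuum instability\\ of $U(1)$-like gauge theory on $\kappa$-Minkowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop tadpole of the $5$-dimensional twisted gauge theory on $\kappa$-Minkowski has been reported to depend on the gauge and to break the gauge symmetry. We show that, for hermitian connections, it is the same in all linear gauges and is cancelled by a gauge invariant counterterm. We also construct a regularisation in which the whole one-loop effective action is gauge invariant. The vacuum is nevertheless unstable at one loop. The non-planar two-point function of transverse modes is finite at non-zero energy and has a negative double pole at zero energy, which we compute in closed form. No translation invariant counterterm removes it.
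\end{abstract}

\paragraph{}
Field theories on $\kappa$-Minkowski model physics close to a quantum gravity scale $\kappa$. Gauge theories are hard to formulate there, because the $\kappa$-Poincar\'e invariant integral is not cyclic. Mathieu and Wallet \cite{MW} overcame this with twisted derivations, and obtained a $U(1)$-like theory which is gauge invariant in $5$ dimensions.

Its one-loop one-point function, or tadpole, was computed in \cite{HMW} and discussed in \cite{H}. It was found to be divergent in the Lorenz gauge and zero in the temporal gauge. This was read as an instability of the vacuum and as a radiative breaking of the gauge symmetry. Later reviews leave the matter there \cite{Review,W1,W2}. To our knowledge, the two-point function has not been studied.

\paragraph{}
This paper separates the question of gauge symmetry from that of stability. We allow $n_s$ real scalars and $n_f$ Dirac fermions in the adjoint representation, and set
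\[
 \N=3+n_s-4n_f .
\]
The theory of \cite{HMW,H} has $\N=3$. We prove the following at one loop.
\begin{enumerate}
\item The tadpole is given by the single formula \eqref{tadpole} in all linear gauges, the temporal gauge included. It vanishes if and only if $\N=0$.
\item The tadpole is the linear term of a gauge invariant polynomial functional, and so can be cancelled. The pure gauge theory has a regularisation in which all background Ward identities hold.
\item For $\N>0$, the effective action has negative modes after this cancellation. They come from the non-planar term \eqref{pole}, which does not depend on the gauge parameters and needs no subtraction.
\end{enumerate}

The section \ref{sec:kM} collects the momentum space formulas. The gauge theory and its reality condition are presented in section \ref{sec:gt}. The first two results are derived in section \ref{sec:opf} and the third in section \ref{sec:tpf}.

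\section{$\kappa$-Minkowski in momentum space}
\label{sec:kM}

\subsection{The star-product on plane waves}
\paragraph{}
As in \cite{HMW}, the signature is Euclidean and there are four space dimensions. Set $e_p(x)=e^{ip\cdot x}$ and $E_p=e^{-p_0/\kappa}$. The star-product and involution of \cite{DS,PW} are determined by $e_p\star e_q=e_{p\oplus q}$ and $e_p^\dagger=e_{\ominus p}$, where
\begin{equation}
 p\oplus q=(p_0+q_0,\ \vec p+E_p\,\vec q\,),\qquad \ominus p=(-p_0,\ -\vec p/E_p).
\end{equation}
The Jacobians of $q\mapsto q\oplus p$, $q\mapsto p\oplus q$ and $q\mapsto\ominus q$ are respectively $1$, $E_p^4$ and $E_q^{-4}$.

We write $\phi=\int_p\tilde\phi(p)e_p$, with $\int_p=\int\td^5p/(2\pi)^5$. External fields and gauge parameters have smooth, compactly supported Fourier transforms. A Fourier multiplier is an operator $e_p\mapsto f(p)e_p$. The twist $\E$ and the twisted derivations $X_\mu$ are the Fourier multipliers $E_p$ and
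\begin{equation}
 X(p)=\big(\kappa(1-E_p),\ \vec p\,\big).
\end{equation}
The twist is an automorphism which preserves $\int\td^5x$. One has
\begin{gather}
 X_\mu(\phi\star\psi)=X_\mu(\phi)\star\psi+\E(\phi)\star X_\mu(\psi),\label{leibniz}\\
 (\E\phi)^\dagger=\E^{-1}(\phi^\dagger),\qquad (X_\mu\phi)^\dagger=-\E^{-1}X_\mu(\phi^\dagger),\label{dagger}\\
 \int\td^5x\ \phi\star\psi=\int\td^5x\ \E^4(\psi)\star\phi,\qquad
 \langle\psi,\phi\rangle:=\int\td^5x\ \phi\star\psi^\dagger=\int\td^5x\ \overline\psi\,\phi .\label{twisted}
\end{gather}
All these relations can be checked on plane waves.

\subsection{Left and right multiplications}
\paragraph{}
Let $L_a\phi=a\star\phi$ and $R_a\phi=\phi\star a$. By \eqref{twisted}, their adjoints are $L_a^*=L_{\E^4(a^\dagger)}$ and $R_a^*=R_{a^\dagger}$. Their kernels with respect to $\int_p$ are
\begin{equation}
 L_a(p',p)=\tilde a(p'\ominus p),\qquad R_a(p',p)=E_p^{-4}\,\tilde a(\ominus p\oplus p').
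 \label{kernels}
\end{equation}
The trace of an operator is the integral of its kernel along the diagonal. For a compactly supported Fourier multiplier $f$, this gives
\begin{equation}
 \Tr(fL_a)=\int\td^5x\ a\ \int_p f(p),\qquad
 \Tr(fR_a)=\int\td^5x\ a\ \int_p E_p^{-4}f(p).
 \label{traces}
\end{equation}

\section{Gauge theory on $\kappa$-Minkowski: hermitian fields}
\label{sec:gt}

\subsection{The reality condition}
\paragraph{}
The curvature and the action are \cite{MW,HMW}
\begin{gather}
 F_{\mu\nu}=X_\mu A_\nu-X_\nu A_\mu+\E(A_\mu)\star A_\nu-\E(A_\nu)\star A_\mu,\\
 S=\frac1{4\alpha}\int\td^5x\ F_{\mu\nu}\star F_{\mu\nu}^\dagger ,
\end{gather}
where $\alpha>0$ is the coupling. An infinitesimal gauge transformation, with parameter $\omega=\omega^\dagger$, reads
\begin{equation}
 \delta A_\mu=i\big(X_\mu\omega+A_\mu\star\omega-\E(\omega)\star A_\mu\big).
 \label{gauge}
\end{equation}
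A connection is hermitian \cite{HMW} when
\begin{equation}
 A_\mu=\E(A_\mu^\dagger),\qquad\text{that is}\qquad \tilde A_\mu(\ominus q)=E_q^{3}\,\overline{\tilde A_\mu(q)} .
 \label{herm}
\end{equation}
By \eqref{dagger}, this condition is preserved by \eqref{gauge}.

The loop computation of \cite{HMW,H} uses instead the condition $\overline A=A$, which is not preserved. Indeed, suppose that $\delta A_\mu=iX_\mu\omega$ is real at $A=0$, for some possibly complex $\omega$. The space components force $\omega$ to be real. The time component then gives $(2-\E-\E^{-1})\omega=0$, so that $\omega=0$. Thus \eqref{gauge} does not act on real potentials, and an integral over them has no reason to be gauge independent. We integrate over the potentials satisfying \eqref{herm}.

\subsection{Covariant derivatives}
\paragraph{}
We say that $\phi$ has weight $w$ if
\begin{equation}
 \delta\phi=\Omega_w\phi:=i\big(\phi\star\omega-\E^w(\omega)\star\phi\big),
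\end{equation}
and that it is hermitian if it is fixed by $J_w\phi:=\E^w(\phi^\dagger)$. A variation of $A$ has weight $1$. The curvature has weight $2$ and satisfies $J_2F=-F$. If $\phi$ has weight $v$ and $\psi$ has weight $w$, then $\E^w(\phi)\star\psi$ has weight $v+w$. Since $\Omega_w^*=-\Omega_{4-w}$, the product $\langle\psi,\phi\rangle$ is gauge invariant when the two weights add up to $4$.

On fields of weight $w$, define
\begin{equation}
 \D^{(w)}_\mu=X_\mu+V^{(w)}_\mu,\qquad V^{(w)}_\mu=L_{\E^w(A_\mu)}-R_{A_\mu}\E .
 \label{D}
\end{equation}
Substituting \eqref{leibniz}, \eqref{dagger} and \eqref{herm}, one finds
\begin{gather}
 \delta\D^{(w)}_\mu=\Omega_{w+1}\D^{(w)}_\mu-\D^{(w)}_\mu\Omega_w,\label{cov}\\
 \big(\D^{(w)}_\mu\big)^*=\D^{(3-w)}_\mu,\qquad J_{w+1}\D^{(w)}_\mu=-\D^{(w)}_\mu J_w,\label{adj}\\
 [\D_\mu,\D_\nu]\phi=\E^w(F_{\mu\nu})\star\phi-\E^2(\phi)\star F_{\mu\nu}.\label{comm}
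\end{gather}
So $\D$ raises the weight by one. As in \eqref{comm}, we omit its superscript, which is fixed by the field it acts on.

Matter is now easy to couple. A real adjoint scalar is a hermitian field of weight $1$, with action $\frac12\langle\D_\mu\phi,\D_\mu\phi\rangle$. An adjoint Dirac fermion has four components, weight $3/2$ and action $\langle\psi,\gamma_\mu\D_\mu\psi\rangle$. Both actions are gauge invariant.

\subsection{The quadratic action}
\paragraph{}
Under $A\to A+b$, with $b$ hermitian, the curvature changes by
\[
 \D_\mu b_\nu-\D_\nu b_\mu+\E(b_\mu)\star b_\nu-\E(b_\nu)\star b_\mu .
\]
The twisted trace property \eqref{twisted} and $J_2F=-F$ give
\[
 \langle F_{\mu\nu},\E(b_\mu)\star b_\nu\rangle=\langle b_\mu,\E(F_{\mu\nu})\star b_\nu\rangle=-\langle b_\mu,\E^2(b_\nu)\star F_{\mu\nu}\rangle .
\]
By \eqref{adj} and \eqref{comm}, the part of $S$ quadratic in $b$ is then $\frac1{2\alpha}\langle b_\mu,H_{\mu\nu}b_\nu\rangle$, with
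\begin{equation}
 H_{\mu\nu}=\delta_{\mu\nu}\D_\rho\D_\rho-\D_\nu\D_\mu+[\D_\mu,\D_\nu].
 \label{hessian}
\end{equation}
This operator is symmetric and satisfies $J_3H=HJ_1$. Products of propagators and vertices therefore commute with $J_1$, and their traces over hermitian fields equal their traces over all complex fields. The same holds for ghosts and scalars, so we can use complex traces throughout.

\section{The one-loop one-point function}
\label{sec:opf}

\subsection{Gauge independence}
\paragraph{}
A linear gauge is given by a parameter $\xi\ge0$ and a gauge function $n_\mu A_\mu$. Here $n_\mu(p)$ is a smooth real Fourier multiplier, with $n\cdot X\neq0$ almost everywhere and $n(\ominus p)=\pm n(p)/E_p$. The last condition is the compatibility with \eqref{herm}. The Lorenz gauges have $n=X$, and the temporal gauge has $n=(\E^{1/2},\vec0\,)$ and $\xi=0$.

The Faddeev--Popov procedure gives the one-loop effective action
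\begin{equation}
 \Gamma[A]=\tfrac12\Tr\log\big(H+\xi^{-1}nn^T\big)-\Tr\log(n_\mu\D_\mu)
 +\tfrac{n_s}2\Tr\log(\D_\mu\D_\mu)-n_f\Tr\log(\gamma_\mu\D_\mu),
 \label{Gamma}
\end{equation}
to be expanded in powers of $A$. With $k=X(p)$ and $h(k)=k^2-kk^T$, the photon propagator is
\begin{equation}
 \big(h+\xi^{-1}nn^T\big)^{-1}=\frac1{k^2}\Big(1-\frac{kn^T}{n\cdot k}\Big)\Big(1-\frac{nk^T}{n\cdot k}\Big)+\xi\,\frac{kk^T}{(n\cdot k)^2},
 \label{prop}
\end{equation}
which also makes sense at $\xi=0$. We multiply each propagator by a non-zero smooth cutoff $0\le\chi(p)\le1$. It is compactly supported in $\{n\cdot X\ne0\}$, even in $\vec p$ and invariant under $p\mapsto\ominus p$.

\paragraph{}
Replace every $\D_\mu$ in \eqref{Gamma} by a number $k_\mu$, and keep $n$ fixed. This defines
\[
 W(k)=\tfrac12\log\det\big(h(k)+\xi^{-1}nn^T\big)-\log|n\cdot k|+\tfrac{n_s}2\log k^2-n_f\log\det(\gamma\cdot k).
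\]
The matrix $h(k)$ has rank $4$ and adjugate $(k^2)^3kk^T$. The first determinant is thus $\xi^{-1}(k^2)^3(n\cdot k)^2$, while the last is $(k^2)^2$. Hence
\begin{equation}
 W(k)=\tfrac{\N}2\log k^2-\tfrac12\log\xi .
 \label{W}
\end{equation}
The $k$-derivatives of $W$ depend neither on $n$ nor on $\xi$. They involve $\xi$ only through \eqref{prop}, so this extends to $\xi=0$.

Each term of \eqref{Gamma} linear in $A$ contains one $V_\mu$ and otherwise only Fourier multipliers. By cyclicity it has the form $\Tr(fV_\mu^{(w)})$, and \eqref{traces} gives
\begin{equation}
 \Tr\big(fV^{(w)}_\mu\big)=\int\td^5x\ A_\mu\ \int_p\big(1-E_p^{-3}\big)f(p)
 \label{TrV}
\end{equation}
for every $w$. By the product rule, the functions $f$ add up to $\chi\,\partial W/\partial k_\mu=\N\chi\,X_\mu/X^2$. The space components are odd in $\vec p$ and drop out. Therefore, \emph{in every linear gauge},
\begin{equation}
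 \Gamma_1[A]=\tau\int\td^5x\ A_0,\qquad
 \tau=-\N\kappa\int_p\chi(p)\,\frac{(1-E_p)^2\,(1+E_p+E_p^2)}{E_p^3\,X(p)^2}.
 \label{tadpole}
\end{equation}

The gauge dependence cancels before the loop momentum is integrated. The integrand is locally bounded, so the support of $\chi$ may be extended across $n\cdot X=0$, and one cutoff serves for all gauges. The integrand is also positive almost everywhere, so $\tau=0$ exactly when $\N=0$. In the temporal gauge $\Gamma_1$ vanishes trivially on the slice $A_0=0$, but its coefficient is still $\tau$. At fixed cutoff $\tau=O(1/\kappa)$, as the commutative limit requires.

\subsection{A gauge invariant counterterm}
\paragraph{}
Since $X_0=\kappa(1-\E)$, the transformation \eqref{gauge} shows that
\begin{equation}
 \Phi=\kappa+A_0\qquad\text{satisfies}\qquad\delta\Phi=\Omega_1\Phi .
\end{equation}
This hermitian field of weight $1$ is a twisted analogue of the covariant coordinates of \cite{MSSW}. The product $\Phi_4=\E^3(\Phi)\star\E^2(\Phi)\star\E(\Phi)\star\Phi$ is hermitian of weight $4$. The functional
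\begin{equation}
 \mathcal O[A]=\int\td^5x\ (\Phi_4-\kappa^4)=4\kappa^3\int\td^5x\ A_0+O(A_0^2)
\end{equation}
is then real. It is gauge invariant, because \eqref{twisted} gives
\[
 \delta\mathcal O=i\int\td^5x\ \big(\Phi_4\star\omega-\E^4(\omega)\star\Phi_4\big)=0 .
\]
As the Lebesgue integral of a star-polynomial, it is $\kappa$-Poincar\'e invariant in the same sense as $S$.

So \emph{the gauge invariant counterterm $-\tau\,\mathcal O/4\kappa^3$ cancels the tadpole}. It has the same degree in $A$ as the classical action. Related field dependent densities appear at first order in $1/\kappa$ in \cite{DJM}, and in the Poisson limit in \cite{Kurkov}.

\subsection{A gauge invariant regularisation}
\label{subsec:inv}
\paragraph{}
The cutoff $\chi$ is not gauge invariant, so the symmetry could still be broken in higher Green functions. For the pure gauge theory, we now give a regularisation in which it is not. We use the standard background Feynman gauge \cite{Abbott}, with operators
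\[
 (\Delta_{\rm v})_{\mu\nu}=H_{\mu\nu}+\D_\mu\D_\nu\quad\text{on weight }1,\qquad
 \Delta_{\rm gh}=\D_\rho\D_\rho\quad\text{on weight }0 .
\]
They raise the weight by two, so their exponentials are not covariant. However, the operator
\begin{equation}
 M\phi=\E^{w+1}(\Phi)\star\E(\phi)\star\Phi
\end{equation}
also maps weight $w$ to weight $w+2$. It equals $\kappa^2\E$ when $A_0=0$, and so is invertible as a power series in $A_0$. By \eqref{cov}, the operators $T_{\rm v}=M^{-1}\Delta_{\rm v}$ and $T_{\rm gh}=M^{-1}\Delta_{\rm gh}$ transform as $\delta T=[\Omega_w,T]$. Inserting $M^{-1}$ amounts to a choice of functional measure.

For $0<u_0<u_1<\infty$, define
\begin{equation}
 \Gamma^{\rm inv}[A]=-\frac12\int_{u_0}^{u_1}\frac{\td u}{u}\,\Big(\Tr e^{-uT_{\rm v}}-2\Tr e^{-uT_{\rm gh}}\Big).
 \label{inv}
\end{equation}
The exponentials are expanded in $A$ by the Duhamel formula, and the constant term is dropped.

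\paragraph{}
We first show that every order is finite. At $A=0$ both $T$'s reduce to the Casimir operator
\[
 C(p)=\frac{X(p)^2}{\kappa^2E_p}=2\big(\cosh\mathsf d(p)-1\big).
\]
Here $\mathsf d(p)$ is the hyperbolic distance from $(1,\vec0\,)$ to $(E_p,\vec p/\kappa)$ in the upper half-space. Left translations $p\mapsto q\oplus p$ are isometries, so
\[
 |\mathsf d(q\oplus p\oplus q')-\mathsf d(p)|\le\mathsf d(q)+\mathsf d(q').
\]
By \eqref{kernels}, all momenta in a given Duhamel term have the form $q\oplus p\oplus q'$, with $q,q'$ in a fixed compact set. The product of heat factors is thus at most $e^{-u(c_1C(p)-c_2)}$, with $c_1>0$. Vertices and integration volumes grow at most like $e^{c_3\mathsf d(p)}$. Hence all integrals converge absolutely, and the trace is cyclic by Fubini's theorem.

It follows that $\delta\Tr e^{-uT}=\Tr[\Omega_w,e^{-uT}]=0$ at each order. Therefore \emph{$\Gamma^{\rm inv}$ is finite and gauge invariant to all orders in $A$}.

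\paragraph{}
Its tadpole follows from \eqref{traces} and \eqref{TrV}, with the cutoff $\chi=e^{-u_0C}-e^{-u_1C}$. There are $5-2=3$ field components. The terms linear in $A$ in $\Delta$ reproduce \eqref{tadpole}. The linear part $\kappa(L_{\E^{w+1}(A_0)}+R_{A_0})\E$ of $M$ adds $-\frac3{2\kappa}\int_p\chi\,(1+E_p^{-4})$ to its coefficient. Changing $p$ to $\ominus p$ in the last term, we get
\begin{equation}
 \tau^{\rm inv}=\tau-\frac3\kappa\int_p\chi<0 .
\end{equation}
A non-zero tadpole thus coexists with exact gauge invariance. The functional $\Gamma^{\rm inv}-\tau^{\rm inv}\mathcal O/4\kappa^3$ is gauge invariant and stationary at $A=0$.

\section{The one-loop two-point function}
\label{sec:tpf}
\paragraph{}
Once the tadpole is cancelled, stability is decided by the quadratic part $\Gamma_2$. We evaluate it on transverse fields,
\begin{equation}
 A_0=0,\qquad q_i\tilde A_i(q)=0,
 \label{transverse}
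\end{equation}
whose Fourier transforms are supported away from $q_0=0$ and from $\vec q=0$. Two schemes are treated together.
\begin{itemize}
\item[(a)] The functional \eqref{Gamma} with any $n_s$, $n_f$, $\xi\geq0$ and $n=BX$, where $B$ is a constant positive definite matrix. The cutoff is removed by $\chi\to1$.
\item[(b)] The functional \eqref{inv}, with $u_0\to0$ and $u_1\to\infty$.
\end{itemize}
In (b) one has $M=\kappa^2\E$ on the fields \eqref{transverse}. One propagator $1/C$ then appears as $\int_{u_0}^{u_1}\td u\,e^{-uC}$, and a product $1/(CC')$ as $\int_{u_0}^{u_1}\td u\int_0^u\td v\,e^{-(u-v)C-vC'}$. In both schemes, the regulator therefore multiplies the integrand of each graph by a factor in $[0,1]$ which tends to $1$. In (b) the function $W$ is $\frac52\log k^2-\log k^2$, in agreement with \eqref{W}.

\subsection{The non-planar terms}
\paragraph{}
Split each $V_\mu$ into its two parts \eqref{D}. The terms with two $L$'s or two $R$'s are planar. By \eqref{kernels} they involve only $\tilde A_\mu(q)\tilde A_\nu(\ominus q)$, so they have the form
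\begin{equation}
 \int_q\overline{\tilde A_\mu(q)}\ \Pi_{\mu\nu}(q)\,\tilde A_\nu(q).
 \label{planar}
\end{equation}
So does the quadratic part of $S$. So does that of any translation invariant counterterm, by which we mean one built from $\star$, Fourier multipliers and $\int\td^5x$.

The remaining part $\Gamma_2^{\rm np}$ is a finite sum of traces
\begin{equation}
 \mathcal T=\Tr\big(f_1\,L_{\E^w(A_i)}\,f_2\,R_{A_j}\E\big).
\end{equation}
Without the regulator, $f_1$ and $f_2$ are homogeneous rational functions of $X(p)$, regular for $X\neq0$. Each is $1$ or an entry of a propagator, times factors of $X$ or $n$ from the vertices. Their degrees are $(0,-2)$, $(-1,-1)$ or $(-2,0)$, so
\begin{equation}
 |f_1(K')f_2(K)|\le c\,\big(|K|^{-2}+|K'|^{-2}\big).
 \label{bound}
\end{equation}

Let $p'$ and $p$ be the momenta in $f_1$ and $f_2$, and define $q$ and $r$ by $p'=q\oplus p=p\oplus r$. From \eqref{kernels} and \eqref{herm},
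\[
 \mathcal T=\int_p\int_q E_q^w\,E_p^{-3}\,\tilde A_i(q)\,\overline{\tilde A_j(r)}\ f_1\big(X(p')\big)f_2\big(X(p)\big).
\]
Set $t=E_p$ and $s=1-E_q$. Then $r_0=q_0$ and $s\vec p=\vec q-t\vec r$. We can thus trade $p$ for $(t,\vec r\,)$, with $\td^5p=\kappa\,t^3s^{-4}\,\td t\,\td^4r$. The same change of variables occurs for scalar fields \cite{GW,H2}. One finds $X(p)=K/s$ and $X(p')=K'/s$, where
\[
 K=X(q)-tX(r),\qquad K'=X(q)-E_q\,tX(r).
\]
By homogeneity,
\begin{equation}
 \mathcal T=\frac{\kappa}{(2\pi)^{10}}\int\td q_0\,\frac{E_q^w}{s^2}\int\td^4q\,\td^4r\ \tilde A_i(q)\,\overline{\tilde A_j(r)}\int_0^\infty\td t\ f_1(K')f_2(K).
 \label{np}
\end{equation}

Let $\vartheta$ be the angle between $\vec q$ and $\vec r$. We have $|K|\ge|\vec q-t\vec r\,|$, $|K'|\ge|\vec q-E_qt\vec r\,|$ and
\begin{equation}
 \int_0^\infty\frac{\td t}{|\vec q-t\vec r\,|^2}=\frac{\pi-\vartheta}{|\vec q\,|\,|\vec r\,|\sin\vartheta}.
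 \label{tint}
\end{equation}
This is integrable against the measure $\sin^2\vartheta\,\td\vartheta$ of the sphere $S^3$. By \eqref{bound}, the integral \eqref{np} converges absolutely. Dominated convergence then shows that, in both schemes, $\Gamma_2^{\rm np}$ has a finite limit when the regulator is removed. From now on $\Gamma_2^{\rm np}$ denotes this limit.

\subsection{The pole at zero energy}
\paragraph{}
Take a real non-zero $\varphi\in C_c^\infty(0,\infty)$, and $\vec a\in C_c^\infty(\mathbb R^4\setminus\{0\};\mathbb C^4)$ with $\vec q\cdot\vec a(\vec q\,)=0$. Define $A^\epsilon$ by $A^\epsilon_0=0$ and
\begin{equation}
 \tilde A^\epsilon_i(q)=\epsilon^{-1/2}\,\varphi(q_0/\epsilon)\,a_i(\vec q\,)\qquad(q_0>0),
\end{equation}
extended to $q_0<0$ by \eqref{herm}. As $\epsilon\to0$, its $L^2$ norm stays bounded and its momenta stay in a fixed compact set.

Put $q_0=\epsilon y$ in \eqref{np}. Then $\epsilon^2/s^2\to\kappa^2/y^2$ and $E_q\to1$, while $K$ and $K'$ both tend to $k=(0,\vec q-t\vec r\,)$. The majorants $|\vec q-t\vec r\,|^{-2}+|\vec q-E_qt\vec r\,|^{-2}$ converge almost everywhere, and by \eqref{tint} so do their integrals. The generalised dominated convergence theorem therefore allows us to take the limit inside the integral.

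In this limit, all the Fourier multipliers of a term are evaluated at the same point $k$. The sum of the products $f_1f_2$ is then what one obtains by treating the two parts of $V$ as commuting numbers $\ell$ and $-\ell'$, with $n$ held fixed. In other words, it is the coefficient of $\ell_i\ell'_j$ in $W(k+\ell-\ell')$. By \eqref{W} this is
\[
 -\tfrac{\N}2\,\partial_i\partial_j\log k^2 ,
\]
for all $B$ and $\xi$, and in both schemes. The region $y>0$ thus involves the integral
\begin{equation}
 \mathcal I[a]=\int\td^4q\,\td^4r\ a_i(\vec q\,)\,\overline{a_j(\vec r\,)}\int_0^\infty\td t\ \Big(\frac{2\delta_{ij}}{k^2}-\frac{4k_ik_j}{k^4}\Big).
 \label{I}
\end{equation}
In the region $y<0$, the profile $a(\vec q\,)$ is replaced by $\overline{a(-\vec q\,)}$, which gives $\overline{\mathcal I[a]}$.

\paragraph{}
It remains to compute \eqref{I}. Write $\hat q=\vec q/|\vec q\,|$, $z=\hat q\cdot\hat r=\cos\vartheta$ and
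\[
 \Psi(z)=(\pi-\vartheta)^2=\big(\tfrac\pi2+\arcsin z\big)^2 .
\]
The equation \eqref{tint} and its derivative in $z$ give
\[
 \int_0^\infty\frac{\td t}{k^2}=\frac{\Psi'(z)}{2|\vec q\,||\vec r\,|},\qquad
 \int_0^\infty\frac{t\,\td t}{k^4}=\frac{\Psi''(z)}{4|\vec q\,|^2|\vec r\,|^2}.
\]
Abbreviate $\vec a=\vec a(\vec q\,)$ and $\vec a\,'=\overline{\vec a(\vec r\,)}$. Transversality gives $\vec a\cdot k=-t\,\vec a\cdot\vec r$ and $\vec a\,'\cdot k=\vec a\,'\cdot\vec q$. After the $t$ integration, the integrand of \eqref{I} is
\[
 \frac{\Psi'(z)\ \vec a\cdot\vec a\,'+\Psi''(z)\,(\vec a\cdot\hat r)(\vec a\,'\cdot\hat q)}{|\vec q\,||\vec r\,|}
 =a_i\,a'_j\,\frac{\partial^2\Psi}{\partial q_i\,\partial r_j}.
\]
We integrate by parts in $\vec q$ and in $\vec r$. No boundary term arises at $\vartheta=0$, because this set has codimension $3$ and $\Psi(\hat q\cdot\hat r)$ is Lipschitz, with second derivatives $O(1/\vartheta)$. Hence
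\begin{equation}
 \mathcal I[a]=\int_{S^3\times S^3}\td\hat q\,\td\hat r\ (\pi-\vartheta)^2\,\beta(\hat q)\,\overline{\beta(\hat r)},\qquad
 \beta(\hat q)=\int_0^\infty\td\lambda\ \lambda^3\,(\operatorname{div}\vec a\,)(\lambda\hat q).
 \label{Ibeta}
\end{equation}
In particular $\mathcal I[a]$ is real. Adding the two regions, we obtain
\begin{equation}
 \lim_{\epsilon\to0}\ \epsilon^2\,\Gamma_2^{\rm np}[A^\epsilon]
 =-\frac{\N\,\kappa^3}{(2\pi)^{10}}\ \mathcal I[a]\int_0^\infty\td y\ \frac{\varphi(y)^2}{y^2}.
 \label{pole}
\end{equation}

\subsection{Instability of the vacuum}
\paragraph{}
The sign of $\mathcal I$ follows from an argument of Schoenberg \cite{Schoenberg}. The odd Taylor coefficients of $\arcsin z$ are positive, so $\Psi(z)=\sum_{m\ge0}c_mz^m$ with every $c_m>0$ and $\sum_mc_m=\pi^2$. Therefore
\[
 \mathcal I[a]=\sum_{m\ge0}c_m\,\Big\|\int_{S^3}\td\hat q\ \beta(\hat q)\,\hat q^{\otimes m}\Big\|^2 .
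\]
Polynomials are dense in $L^2(S^3)$, so $\mathcal I[a]>0$ whenever $\beta\neq0$. Such profiles exist. For a constant vector $\vec v\neq0$ and a bump function $\eta\geq0$ on $(0,\infty)$, take
\[
 \vec a=\eta(|\vec q\,|)\,\big(\vec v-(\vec v\cdot\hat q)\,\hat q\big),\qquad\text{for which}\qquad
 \beta(\hat q)=-3\,\vec v\cdot\hat q\int_0^\infty\td\lambda\ \lambda^2\eta(\lambda).
\]

Now renormalise the planar terms by any translation invariant counterterms that leave a locally bounded kernel. Together with the classical action, they give a form \eqref{planar} which stays bounded on $A^\epsilon$. By \eqref{pole}, the non-planar term tends to $-\infty$ if $\N>0$. We conclude:

\begin{quote}
\emph{For $\N>0$, and in particular for the pure gauge theory, the quadratic part of the one-loop corrected action is unbounded below on transverse fields of bounded norm and bounded momenta. This holds for every $\alpha>0$ and every finite $\kappa$, in both schemes, and for every such choice of counterterms.}
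\end{quote}

\paragraph{}
We close by comparing this with earlier work and by stating its limits.

First, the instability claimed in \cite{HMW,H} does occur, but the tadpole is not its cause. The tadpole can be removed within the symmetries of the theory, whereas the pole \eqref{pole} cannot. This pole is the counterpart of the UV/IR pole on the Moyal space \cite{MST}, which is known to be gauge independent and to be tachyonic when adjoint bosons outnumber adjoint fermions \cite{Ruiz,LLT,AL}. On the Moyal space the pole is a function of a conserved momentum, and its sign is read off directly. Here $\vec q$ is not conserved, and the residue is the integral operator \eqref{Ibeta} on $S^3$.

Second, matter in the module, coupled through $\nabla_\mu=X_\mu+L_{A_\mu}$, contributes only planar terms. It cannot cure the instability. Adjoint matter does change the pole: one scalar and one Dirac fermion give $\N=0$, and cancel both \eqref{tadpole} and \eqref{pole}. We have not analysed weaker singularities, so stability for $\N\le0$ remains open.

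Finally, the results hold at one loop, in Euclidean signature and for the ordinary functional integral used in \cite{HMW,H}. They do not identify a stable vacuum, and they do not apply to other quantisation schemes, in which UV/IR mixing has been argued to be absent \cite{HM}. The Ward identities are established for \eqref{inv} and not for the cutoff $\chi$, and the agreement of the two schemes is claimed only for the pole on the fields \eqref{transverse}.

\end{document}
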